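\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{The $L^{15/8}$ Vorticity Criterion in the Stationary
Navier--Stokes Liouville Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth stationary Navier--Stokes flow in $\R^3$ whose
velocity $v$ tends to zero at infinity is trivial if its vorticity
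$\omega$ lies in $L^{15/8}$, or in $L^{s,\infty}$ for some $1<s<15/8$.
In particular, $|\omega(x)|=o(|x|^{-8/5})$ forces $v\equiv0$.
The best earlier range, due to Wu, was $s<1.87096\ldots$.
The criterion follows from estimates valid for every solution with
finite Dirichlet integral $D$. For example, every such solution obeys
$\int_{|x|>R}|\nabla v|^2\ge cD^{4/5}R^{-1/5}$ for all large $R$,
whereas the classical energy method gives the rate $R^{-1/3}$.
We also prove triviality when $D<\infty$ and the gradient of the
Bernoulli function belongs to $L^{4/3,\infty}$.
The proof averages the Bernoulli function against an exponential kernel
and estimates the energy flux across the level sets of this average.
The Liouville problem under the sole assumption $D<\infty$ remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $v:\R^3\to\R^3$ and $p:\R^3\to\R$ be a smooth solution of the
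stationary Navier--Stokes system
\begin{equation}
 -\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \diver v=0
 \quad\hbox{in }\R^3,
 \label{eq:NS}
\end{equation}
subject to
\begin{equation}
 v(x)\longrightarrow0\quad\hbox{as }|x|\to\infty.
 \label{eq:far-field}
\end{equation}
We write
\[
 \omega:=\curl v,\qquad D:=\int_{\R^3}|\nabla v|^2\dd
\]
for the vorticity and the Dirichlet integral. The Liouville problem asks
whether $D<\infty$, or equivalently $\omega\in L^2$, implies $v\equiv0$;
see Galdi~\cite[Remark~X.9.4]{Galdi2011}.

The exponent $s$ in a hypothesis $\omega\in L^s$ measures the distance
to this problem. Galdi's criterion $v\in L^{9/2}$
\cite[Theorem~X.9.5]{Galdi2011} settles $s=9/5$.
Wu~\cite{Wu2026} recently passed this value and proved triviality for
$\omega\in L^{s,\infty}$ with $9/5\le s<s_*$, where
$s_*=1.87096\ldots$ is a root of $s^3-2s^2-19s+36$.
As usual,
\[
 \|u\|_{L^{a,\infty}}:=\sup_{\lambda>0}\lambda\,|\{|u|>\lambda\}|^{1/a}.
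\]
Our main result reaches the exponent $15/8$, endpoint included.

\begin{theorem}\label{thm:main}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far-field}.
Then $v=0$ and $p$ is constant under either of the following conditions:
\begin{enumerate}
\item[\rm(i)] $\omega\in L^{s,\infty}(\R^3)$ for some $1<s<15/8$;
\item[\rm(ii)] $\omega\in L^{15/8,\infty}(\R^3)$ and
 $\displaystyle\liminf_{\lambda\downarrow0}
 \lambda^{15/8}|\{|\omega|>\lambda\}|=0$.
\end{enumerate}
If one assumes only $\omega\in L^{15/8,\infty}(\R^3)$, then, with an
absolute constant $C$,
\begin{equation}
 D\le C\Bigl(\limsup_{\lambda\downarrow0}
       \lambda^{15/8}|\{|\omega|>\lambda\}|\Bigr)^{4/3}.
 \label{eq:main-quantitative}
\end{equation}
\end{theorem}

Condition (ii) holds for $\omega\in L^{15/8}$, and more generally for
$\omega$ in the Lorentz space $L^{15/8,q}$ with any $q<\infty$.
As in \cite{Wu2026}, finiteness of $D$ is not assumed.
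The pointwise form of the theorem is the following.

\begin{corollary}\label{cor:pointwise}
Every smooth solution of \eqref{eq:NS}--\eqref{eq:far-field} satisfies
\[
 D\le CE^{5/2},\qquad E:=\limsup_{|x|\to\infty}|x|^{8/5}|\omega(x)|.
\]
In particular, $|\omega(x)|=o(|x|^{-8/5})$ implies $v=0$.
\end{corollary}

\begin{proof}
We may assume $E<\infty$, so that $\omega$ is bounded. Given $E'>E$ and
$\lambda$ small, the set $\{|\omega|>\lambda\}$ lies in the ball of
radius $(E'/\lambda)^{5/8}$. Hence $\omega\in L^{15/8,\infty}$, and the
upper limit in \eqref{eq:main-quantitative} is at most
$\frac{4\pi}3E^{15/8}$.
\end{proof}

The numerical gain over $s_*$ is modest. However, $15/8$ is the exponent
of a scale-invariant estimate which holds throughout the energy class,
with no further hypothesis. To state it, let
\begin{equation}
 K(\lambda):=\int_{\{|\omega|\le\lambda\}}|\omega|^2\dd
   +\lambda^{2/7}\int_{\{|\omega|>\lambda\}}|\omega|^{12/7}\dd .
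 \label{eq:K}
\end{equation}
This quantity measures the enstrophy at amplitudes of order $\lambda$
and below. If $\omega\in L^2$, it tends to zero with $\lambda$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that every smooth solution of
\eqref{eq:NS}--\eqref{eq:far-field} with $D<\infty$ satisfies
\begin{align}
 D&\le C\Bigl(\liminf_{\lambda\downarrow0}
        \lambda^{-1/8}K(\lambda)\Bigr)^{4/3},
 \label{eq:amplitude}\\
 D&\le C\Bigl(\liminf_{R\to\infty}
        R^{1/5}\int_{|x|>R}|\nabla v|^2\dd\Bigr)^{5/4}.
 \label{eq:tail}
\end{align}
\end{theorem}

Thus a counterexample to the Liouville conjecture must have at least a
fixed multiple of $R^{-1/5}$ of its Dirichlet integral outside $B_R$,
for \emph{every} large $R$.

The same method covers the remaining exponents $15/8\le s\le2$ under an
assumption on the Bernoulli function
\begin{equation}
 h:=-p-\frac{|v|^2}2 .
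 \label{eq:h}
\end{equation}

\begin{theorem}\label{thm:bernoulli}
Let $15/8\le s\le2$ and $\frac1r+\frac1{2s}=1$. Let $(v,p)$ be a smooth
solution of \eqref{eq:NS}--\eqref{eq:far-field} with
$\omega\in L^s(\R^3)$. If $\nabla h$ or $v\times\omega$ belongs to
$L^{r,\infty}(\R^3)$, then $v=0$. In particular, a solution with
$D<\infty$ and $\nabla h\in L^{4/3,\infty}(\R^3)$ is trivial.
\end{theorem}

By H\"older's inequality, the theorem applies if $\omega\in L^s$ and
$v\in L^{q,\infty}$ with $\frac1q+\frac3{2s}=1$. An example is
$\omega\in L^{19/10}$ and $v\in L^{19/4,\infty}$, where the velocity
exponent exceeds $9/2$.

We do not resolve the Liouville problem. The range $15/8<s\le2$ without
an additional hypothesis remains open, and so does the full weak
endpoint $L^{15/8,\infty}$; see Remark~\ref{rem:gap}.

\subsection{Relation to earlier criteria}

The closest result is that of Wu
\cite[Theorem~1.1 and Proposition~6.1]{Wu2026}, which is contained in
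Theorem~\ref{thm:main}(i). It allows $|\omega|=O(|x|^{-\alpha})$ for
$\alpha>3/s_*=1.6034\ldots$. Earlier, Kozono, Terasawa, and
Wakasugi~\cite{KTW2017} had obtained an estimate of the type in
Corollary~\ref{cor:pointwise} at the decay rate $|x|^{-5/3}$.

The annular estimate of Seregin--Wang~\cite{SereginWang2020}, combined
with the Sobolev inequality, gives
\[
 D\le C\Bigl(\liminf_{R\to\infty}
   R^{1/3}\int_{|x|>R}|\nabla v|^2\dd\Bigr)^{3/2}.
\]
Estimate \eqref{eq:tail} lowers the power $1/3$ to $1/5$.
Llerena~\cite{Llerena2026} proves triviality when the $L^{9/5}$ norms of
$\omega$ on dyadic annuli are bounded. That criterion, like the annular
velocity conditions of Tsai~\cite{Tsai2021} and the condition
$\Delta v\in L^{6/5}$ of Chae~\cite{Chae2014}, is of a different kind
from ours.

For solutions with $D<\infty$, Lerner~\cite[Corollary~1.15]{Lerner2026}
showed that $\nabla h\in L^{6/5}$ implies $v=0$. Kozono, Terasawa, and
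Wakasugi~\cite{KTW2026} reached the same conclusion from
$|\nabla h|=O(|x|^{-5/2})$, and from slower decay together with a
pointwise lower bound on $h$. Since $\nabla h$ is bounded,
Theorem~\ref{thm:bernoulli} contains Lerner's criterion. It also admits
$|\nabla h|=O(|x|^{-9/4})$ with no lower bound on $h$.

Several ingredients of the proof are known. The sign of $h$ and
integration over its level sets were used by
Chae--Wolf~\cite{ChaeWolf2016}, Chae~\cite{Chae2020}, and
Wu~\cite{Wu2026}. The idea of playing the flux across these level sets
against the size of $v\times\omega$ is taken from \cite{Wu2026}.
The commutator below is the one introduced by
Constantin--E--Titi~\cite{CET1994}, and our estimate can be viewed as a
quantitative renormalization argument in the sense of
DiPerna--Lions~\cite{DiPernaLions1989}. Renormalized Bernoulli identities
for blow-down limits appear, at the exponent $9/5$, in the first version
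of \cite{Wu2026} and in \cite{Llerena2026}. The new step is to work on
the level sets of an exponential average of $h$, taken at a length much
smaller than the distance to the origin. Wu's quotient identity and
entropy estimates are not needed.

\subsection{Structure of the proof}

In Section~\ref{sec:entry} we pass to the energy class, where $h\ge0$ and
\[
 -\Delta h+v\cdot\nabla h=|\omega|^2,\qquad
 \nabla h=\curl\omega-v\times\omega .
\]
The first equation describes a scalar which is injected at total rate
$D$ and carried to infinity. The second bounds its gradient by the Lamb
vector $v\times\omega$.

A heuristic computation explains the exponent. Suppose that
$|v|\sim R^{-a}$ and $|\nabla v|\sim R^{-1-a}$ at distance $R$. To carry
the flux $D$ through a sphere, $h$ must be at least of order $R^{a-2}$.
To decay, it must be diluted by diffusion, which acts at Batchelor's
length $|\nabla v|^{-1/2}=R^{(1+a)/2}$ \cite{Batchelor1959}. This requires
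$|\nabla h|\gtrsim R^{(a-5)/2}$, whereas the Lamb vector has size
$R^{-1-2a}$. The two are incompatible for $a>3/5$, that is, when
$\omega$ decays faster than $R^{-8/5}$.

The rigorous argument uses a length $\ell$ and a level $\tau$, and has
three parts.

\begin{enumerate}
\item \emph{Averaging.} Let $\bar h$ be the average of $h$ against the
normalized kernel $e^{-|x|/\ell}$. Positivity of $h$ gives
$|\nabla\bar h|\le\bar h/\ell$. It also controls the commutator between
averaging and transport wherever $\bar h\le2\tau$
(Section~\ref{sec:average}).

\item \emph{The flux estimate.} Testing the averaged equation with a
function of $\bar h/\tau$ yields, up to a vanishing error,
\[
 D\le C\frac\tau{\ell^2}\int
 \Bigl[\Theta_{12/7}\bigl(\ell^2|\nabla v|\bigr)
      +\Theta_{6/5}\Bigl(\frac{\ell|\nabla h|}\tau\Bigr)\Bigr]\dd,
\]
where $\Theta_a(t)=\min\{t^2,t^a\}$ (Section~\ref{sec:flux}).

\item \emph{The choice of scales.} We split $\omega$ at the amplitude
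$\lambda=\ell^{-2}$ and take $\tau$ proportional to $\ell^{-7/4}$. Both
terms are then bounded by a multiple of $(\lambda^{-1/8}K(\lambda))^{4/3}$
(Section~\ref{sec:proofs}).
\end{enumerate}

The letter $C$ denotes an absolute constant, and subscripts indicate
dependence on an exponent. Integrals and norms are over $\R^3$ unless a
domain is shown. We fix a radial function $\chi\in C_c^\infty(B_2)$ with
$0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R:=\chi(\cdot/R)$.

\section{Finite energy and the Bernoulli function}
\label{sec:entry}

Since $-\Delta v=\curl\omega$ and
$(v\cdot\nabla)v=\nabla(|v|^2/2)-v\times\omega$, the momentum equation
can be written as
\begin{equation}
 \nabla h=\curl\omega-v\times\omega .
 \label{eq:lamb}
\end{equation}
We use the operators
\[
 \mathcal Bu:=\curl(-\Delta)^{-1}u,\qquad
 \mathcal Au:=\diver(-\Delta)^{-1}u,
\]
which are convolutions with kernels of size $|x|^{-2}$. For $1<a<3$ and
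$a^*:=3a/(3-a)$, the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund
theorems \cite[Chapters~II and~V]{Stein1970} give
\begin{equation}
 \|\mathcal Bu\|_{L^{a^*}}+\|\nabla\mathcal Bu\|_{L^a}
 +\|\mathcal Au\|_{L^{a^*}}+\|\nabla\mathcal Au\|_{L^a}
 \le C_a\|u\|_{L^a}.
 \label{eq:potential}
\end{equation}
By real interpolation, $\nabla\mathcal A$ is also bounded on
$L^{a,\infty}$.

For $9/5\le s<2$, the next lemma is part of \cite[Lemma~2.2]{Wu2026}.
We include a short proof for all $1<s<2$.

\begin{lemma}[Entry into the energy class]
\label{lem:entry}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far-field}
with $\omega\in L^{s,\infty}$ for some $1<s<2$. Then
$\omega\in L^2\cap L^\infty$.
\end{lemma}

\begin{proof}
The velocity is bounded, and $\omega\in L^1+L^2$. The curl of
\eqref{eq:lamb} gives
\[
 (1-\Delta)\omega=\omega+\curl(v\times\omega)
\]
in the sense of tempered distributions. Invert $1-\Delta$ by convolution
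with $G(x)=e^{-|x|}/(4\pi|x|)$. We obtain $|\omega|\le k*|\omega|$, where
\[
 k:=G+C\|v\|_{L^\infty}|\nabla G|\in L^1\cap L^{4/3}.
\]
By Young's inequality, $k*k\in L^1\cap L^2$ and
$k*k*k*k\in L^1\cap L^\infty$. Four iterations of the pointwise
inequality therefore show that $\omega$ is bounded. A bounded function
in $L^{s,\infty}$ with $s<2$ belongs to $L^2$.
\end{proof}

The following facts are standard; compare \cite{ChaeWolf2016} and
\cite[Section~2]{Wu2026}.

\begin{lemma}[The Bernoulli function]
\label{lem:bernoulli}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far-field}
with $\omega\in L^2$. Then $v=\mathcal B\omega\in L^6$ and
$D=\|\omega\|_{L^2}^2$. After a constant is subtracted from $p$, the
functions $v$ and $h$ and all their derivatives tend to zero at
infinity, and
\begin{gather}
 -\Delta h+v\cdot\nabla h=|\omega|^2,\qquad h\ge0,
 \label{eq:h-equation}\\
 h=\mathcal A(v\times\omega)\in L^3,\qquad \nabla h\in L^{3/2}.
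 \label{eq:h-representation}
\end{gather}
\end{lemma}

\begin{proof}
The field $v-\mathcal B\omega$ is harmonic. Its mean over $B_R(x)$ tends
to zero as $R\to\infty$, by \eqref{eq:far-field} and
$\mathcal B\omega\in L^6$. Hence $v=\mathcal B\omega$, and Plancherel's
theorem gives $D=\|\omega\|_{L^2}^2$.

By \cite[Theorem~X.5.1]{Galdi2011}, for a smooth solution of
\eqref{eq:NS}--\eqref{eq:far-field} with $D<\infty$ there is a constant
$p_\infty$ such that $v$, $p-p_\infty$, and all their derivatives tend
to zero uniformly at infinity. We normalize $p_\infty=0$.

Taking the divergence of \eqref{eq:lamb}, and using
$v\cdot\curl\omega=v\cdot\nabla h$, we find
\[
 -\Delta h=\diver(v\times\omega)=|\omega|^2-v\cdot\nabla h .
\]
Since $h\to0$ at infinity, the minimum principle on large balls gives
$h\ge0$. Finally, $v\times\omega\in L^{3/2}$, so
$\mathcal A(v\times\omega)\in L^3$. The harmonic function
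$h-\mathcal A(v\times\omega)$ vanishes by the mean value argument above,
and \eqref{eq:potential} gives $\nabla h\in L^{3/2}$.
\end{proof}

For the rest of this section and in Sections~\ref{sec:average}
and~\ref{sec:flux}, $(v,p)$ is a solution as in
Lemma~\ref{lem:bernoulli}, with this normalization. The next lemma is
needed only for \eqref{eq:tail}. Its first step combines the sign of $h$
with a radial test function, as in
Frehse--R\r{u}\v{z}i\v{c}ka~\cite{FrehseRuzicka1994}.

\begin{lemma}[Exterior estimates]
\label{lem:exterior}
For $\rho>0$, let $\delta(\rho):=\int_{|x|>\rho}|\nabla v|^2\dd$. Then
\begin{equation}
 \|v\|_{L^6(|x|>\rho)}^2+\|\nabla h\|_{L^{3/2}(|x|>3\rho)}
 \le C\delta(\rho).
 \label{eq:exterior}
\end{equation}
\end{lemma}

\begin{proof}
The bound for $v$ is the Sobolev inequality outside a ball
\cite[Theorem~II.6.1]{Galdi2011}. Its constant is independent of $\rho$
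by scaling. Set
\[
 M:=\frac{|v|^2}2I-v\otimes v,
 \qquad\hbox{so that}\qquad v\times\omega=\diver M .
\]

\step{Step 1. The kinetic energy inside the ball.}
Let $\Phi:=-(4\pi|x|)^{-1}*\chi_\rho$. Then $\Delta\Phi=\chi_\rho$,
$\nabla^2\Phi=I/3$ in $B_\rho$, and
$|\nabla^j\Phi|\le C\rho^3|x|^{-1-j}$ for $|x|\ge\rho$ and $j=0,1,2$.
Test $-\Delta h=\diver\diver M$ with $\chi_L\Phi$. We have $h,M\in L^3$,
and $\nabla^2(\chi_L\Phi)\to\nabla^2\Phi$ in $L^{3/2}$ as $L\to\infty$.
Therefore
\[
 \int h\chi_\rho\dd+\int M:\nabla^2\Phi\dd=0 .
\]
Since $h\ge0$ and $\operatorname{tr}M=|v|^2/2$, it follows that
\[
 \frac16\int_{B_\rho}|v|^2\dd
 \le C\rho^3\int_{|x|>\rho}\frac{|v|^2}{|x|^3}\dd
 \le C\rho^2\|v\|_{L^6(|x|>\rho)}^2 .
\]
Adding the annulus $\rho<|x|<2\rho$ by H\"older's inequality, we get
\begin{equation}
 \int_{B_{2\rho}}|v|^2\dd\le C\rho^2\delta(\rho).
 \label{eq:kinetic}
\end{equation}

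\step{Step 2. Splitting the stress.}
By \eqref{eq:h-representation},
\[
 \nabla h=\nabla\mathcal A\diver\bigl((1-\chi_\rho)M\bigr)
          +\nabla\mathcal A\diver(\chi_\rho M).
\]
According to \eqref{eq:potential}, the $L^{3/2}$ norm of the first term
is at most
\[
 C\|v\|_{L^6(|x|>\rho)}\|\nabla v\|_{L^2(|x|>\rho)}
 +C\rho^{-1}\|v\|_{L^3(\rho<|x|<2\rho)}^2\le C\delta(\rho).
\]
The kernel of the second term consists of third derivatives of the
Newtonian kernel. For $|x|>3\rho$ this term is thus bounded by
$C|x|^{-4}\int_{B_{2\rho}}|v|^2$. By \eqref{eq:kinetic}, its norm in
$L^{3/2}(|x|>3\rho)$ is at most $C\delta(\rho)$.
\end{proof}

\section{Exponential averages of the Bernoulli function}
\label{sec:average}

Introduce the probability densities
\[
 \phi(x):=\frac{e^{-|x|}}{8\pi},\qquad
 \psi(x):=\frac{e^{-|x|/3}}{216\pi},
\]
and note that $\phi\le27\psi$. For $\ell>0$ let
$\phi_\ell:=\ell^{-3}\phi(\cdot/\ell)$ and
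$\psi_\ell:=\ell^{-3}\psi(\cdot/\ell)$, and write
\[
 \bar f:=\phi_\ell*f .
\]
By Lemma~\ref{lem:bernoulli}, $\bar v$ and $\bar h$ are smooth and tend
to zero at infinity. Moreover, $\bar h\ge0$ and $\diver\bar v=0$.
Averaging \eqref{eq:h-equation} gives
\begin{equation}
 -\diver J+\bar v\cdot\nabla\bar h=\overline{|\omega|^2},
 \qquad J:=\nabla\bar h-\sigma,\qquad
 \sigma:=\overline{vh}-\bar v\,\bar h .
 \label{eq:averaged}
\end{equation}
The kernel is chosen so that $|\nabla\phi_\ell|=\phi_\ell/\ell$ almost
everywhere. Since $h\ge0$, this yields
\begin{equation}
 |\nabla\bar h|\le\frac{\bar h}\ell .
 \label{eq:log-gradient}
\end{equation}
To estimate the commutator $\sigma$ we need a weighted form of the
Sobolev--Poincar\'e inequality.

\begin{lemma}[Oscillation about the average]
\label{lem:poincare}
Let $1<a<2$, and let $f$ be a bounded $C^1$ scalar or vector field.
Then, for every $x\in\R^3$,
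\[
 \Bigl(\int\phi_\ell(x-y)|f(y)-\bar f(x)|^{a^*}dy\Bigr)^{1/a^*}
 \le C_a\,\ell\,\bigl(\psi_\ell*|\nabla f|^a\bigr)(x)^{1/a}.
\]
\end{lemma}

\begin{proof}
By translation and scaling, take $x=0$ and $\ell=1$. Put
$P:=(\int\psi|\nabla f|^a)^{1/a}$, and let $c_j$ be the mean of $f$ over
$B_j$ for $j=1,2,\dots$. The Sobolev--Poincar\'e inequality on balls gives
\[
 \|f-c_j\|_{L^{a^*}(B_j)}\le C_a\|\nabla f\|_{L^a(B_j)}
 \le C_ae^{j/(3a)}P .
\]
Restricting to $B_1$ shows that $|c_1-c_j|$ obeys the same bound. Since
$a^*/(3a)=1/(3-a)<1$, summation over the shells
$B_j\setminus B_{j-1}$ gives
\[
 \int\phi\,|f-c_1|^{a^*}
 \le C_aP^{a^*}\sum_{j\ge1}j^3e^{-j}e^{j/(3-a)}
 \le C_aP^{a^*}.
\]
By Jensen's inequality, $|\bar f(0)-c_1|\le C_aP$. We may therefore
replace $c_1$ by $\bar f(0)$.
\end{proof}

For $1<a<2$ define
\[
 \Theta_a(t):=\min\{t^2,t^a\},\qquad t\ge0 .
\]
This function is increasing, and
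\begin{equation}
 \Theta_a(t)\le t^m\quad(a\le m\le2),\qquad
 \Theta_a(t_1+t_2+t_3)\le9\sum_{i=1}^3\Theta_a(t_i).
 \label{eq:theta}
\end{equation}
Given $\ell,\tau>0$, consider the dimensionless functions
\begin{equation}
 \begin{gathered}
 X:=\ell^2\bigl(\psi_\ell*|\nabla v|^{12/7}\bigr)^{7/12},\qquad
 Y:=\frac\ell\tau\bigl(\psi_\ell*|\nabla h|^{6/5}\bigr)^{5/6},\\
 Z:=\Theta_{12/7}(X)+\Theta_{6/5}(Y).
 \end{gathered}
 \label{eq:XYZ}
\end{equation}

\begin{lemma}[The flux below a level]
\label{lem:pointwise}
At every point where $\bar h\le2\tau$,
\begin{equation}
 |J|\,|\nabla\bar h|\le C\frac{\tau^2}{\ell^2}Z,\qquad
 |J|\le C\frac\tau\ell(1+Z).
 \label{eq:J-bounds}
\end{equation}
\end{lemma}

\begin{proof}
Fix such a point $x$. In this proof, $\|\cdot\|_m$ denotes the $L^m$
norm for the probability measure $\phi_\ell(x-y)\,dy$.

\step{Step 1. The gradient.}
We have $|\nabla\bar h(x)|\le\|\nabla h\|_{6/5}\le C\tau Y/\ell$,
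because $\phi\le27\psi$. Together with \eqref{eq:log-gradient}, this gives
\begin{equation}
 |\nabla\bar h|\le C\frac\tau\ell\min\{1,Y\}.
 \label{eq:gradient-bound}
\end{equation}

\step{Step 2. The commutator.}
Since $(12/7)^*=4$ and $(6/5)^*=2$, Lemma~\ref{lem:poincare} gives
\[
 \|v-\bar v(x)\|_4\le\frac{CX}\ell,\qquad
 \|h\|_2\le\bar h(x)+\|h-\bar h(x)\|_2\le C\tau(1+Y).
\]
Positivity of $h$ enters a second time through
$\|h\|_1=\bar h(x)\le2\tau$. Now
\[
 \sigma(x)=\int\phi_\ell(x-y)\bigl(v(y)-\bar v(x)\bigr)h(y)\,dy ,
\]
so H\"older's inequality yields
\begin{equation}
 |\sigma(x)|\le\|v-\bar v(x)\|_4\,\|h\|_1^{1/2}\|h\|_2^{1/2}
 \le C\frac\tau\ell X(1+Y)^{1/2}.
 \label{eq:commutator-bound}
\end{equation}

\step{Step 3. The products.}
By \eqref{eq:gradient-bound} and \eqref{eq:commutator-bound},
\[
 |J|\,|\nabla\bar h|\le C\frac{\tau^2}{\ell^2}
 \Bigl(\min\{1,Y^2\}+X\min\{Y,Y^{1/2}\}\Bigr).
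\]
The first summand is at most $\Theta_{6/5}(Y)$. If $X,Y\le1$, the second
is $XY\le X^2+Y^2=Z$. If $X,Y\ge1$, Young's inequality with exponents
$12/7$ and $12/5$ bounds it by $X^{12/7}+Y^{6/5}=Z$. If exactly one of
$X,Y$ exceeds $1$, it is at most $\max\{X,Y\}\le Z$.
This proves the first inequality in \eqref{eq:J-bounds}.
The second follows from \eqref{eq:gradient-bound},
\eqref{eq:commutator-bound}, and
\[
 X(1+Y)^{1/2}\le X^{12/7}+(1+Y)^{6/5}\le C(1+Z).
 \qedhere
\]
\end{proof}

\section{Energy flux across averaged Bernoulli layers}
\label{sec:flux}

We now integrate the bounds of Lemma~\ref{lem:pointwise}. For
$\ell,\tau>0$ put
\begin{equation}
 \mathcal E_{\ell,\tau}:=\frac\tau{\ell^2}
 \Bigl[\Theta_{12/7}\bigl(\ell^2|\nabla v|\bigr)
      +\Theta_{6/5}\Bigl(\frac{\ell|\nabla h|}\tau\Bigr)\Bigr].
 \label{eq:E}
\end{equation}

\begin{proposition}[The flux estimate]
\label{prop:flux}
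Let $\tau>0$ and $0<\ell\le R$, and set
$w:=\psi_\ell*\mathbf1_{\{|x|>R\}}$, so that $0\le w\le1$. Then
\begin{equation}
 \int_{B_R}\overline{|\omega|^2}\dd
 \le C\int\mathcal E_{\ell,\tau}\,w\dd
   +C\tau R^{3/2}\Bigl(\int|v|^6w\dd\Bigr)^{1/6}
   +C\frac{\tau R^2}\ell .
 \label{eq:flux}
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The test function.}
Fix a smooth nonincreasing function $b$ with $b=1$ on $(-\infty,1]$ and
$b=0$ on $[2,\infty)$. Define
\[
 \zeta:=1-(1-\chi_R)\,b(\bar h/\tau).
\]
Then $0\le\zeta\le1$ and $\zeta=1$ on $B_R$. Since $\bar h\to0$ at
infinity, $\zeta$ has compact support. Testing \eqref{eq:averaged} with
$\zeta$ gives
\begin{equation}
 \int_{B_R}\overline{|\omega|^2}\dd
 \le\int J\cdot\nabla\zeta\dd+\int\zeta\,\bar v\cdot\nabla\bar h\dd .
 \label{eq:tested}
\end{equation}

\step{Step 2. The transport term.}
For $t\ge0$ let $H(t):=\int_0^tb(u/\tau)\,du$. Then $0\le H\le2\tau$,
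and $H(t)=t$ for $t\le\tau$. We have
\[
 \zeta\nabla\bar h=\nabla\bigl(\bar h-H(\bar h)\bigr)
                   +\chi_R\nabla H(\bar h),
\]
and $\bar h-H(\bar h)$ has compact support. As $\diver\bar v=0$,
\[
 \int\zeta\,\bar v\cdot\nabla\bar h\dd
 =-\int H(\bar h)\,\bar v\cdot\nabla\chi_R\dd
 \le C\tau R^{3/2}\|\bar v\|_{L^6(|x|>R)} .
\]
Jensen's inequality and $\phi\le27\psi$ give
$\int_{|x|>R}|\bar v|^6\le27\int|v|^6w$. This accounts for the second
term on the right of \eqref{eq:flux}.

\step{Step 3. The flux term.}
The gradient
\[
 \nabla\zeta=b(\bar h/\tau)\nabla\chi_R
   -\tau^{-1}(1-\chi_R)\,b'(\bar h/\tau)\nabla\bar h
\]
vanishes unless $|x|\ge R$ and $\bar h\le2\tau$. By
Lemma~\ref{lem:pointwise} and $\ell\le R$,
\begin{align*}
 \int J\cdot\nabla\zeta\dd
 &\le\frac{C\tau}{\ell R}\int_{R<|x|<2R}(1+Z)\dd
     +\frac{C\tau}{\ell^2}\int_{|x|>R}Z\dd\\
 &\le\frac{C\tau R^2}\ell+\frac{C\tau}{\ell^2}\int_{|x|>R}Z\dd .
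\end{align*}

\step{Step 4. Removal of the averages in $Z$.}
For $1<a<2$, the function
\[
 \theta_a(u):=\int_0^u\min\{z^{2/a-1},1\}\,dz
\]
is convex and satisfies $\frac12\Theta_a(t)\le\theta_a(t^a)\le\Theta_a(t)$.
Jensen's inequality therefore gives, for $f\ge0$,
\[
 \Theta_a\bigl((\psi_\ell*f^a)^{1/a}\bigr)\le2\,\psi_\ell*\Theta_a(f).
\]
Apply this to both terms of $Z$ in \eqref{eq:XYZ} and use Fubini's
theorem. The result is
\[
 \frac\tau{\ell^2}\int_{|x|>R}Z\dd\le2\int\mathcal E_{\ell,\tau}\,w\dd .
\]
Inserting these bounds into \eqref{eq:tested} proves \eqref{eq:flux}.
\end{proof}

If $R\to\infty$ and $R/\ell\to\infty$, then
$\phi_\ell*\mathbf1_{B_R}\to1$ pointwise. By dominated convergence,
\begin{equation}
 \int_{B_R}\overline{|\omega|^2}\dd
 =\int|\omega|^2\,(\phi_\ell*\mathbf1_{B_R})\dd\longrightarrow D .
 \label{eq:source-limit}
\end{equation}

\begin{corollary}[The global flux estimate]
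\label{cor:flux}
If $\ell_n\to\infty$ and $\tau_n>0$ satisfy $\tau_n\ell_n^{5/3}\to0$, then
\begin{equation}
 D\le C\liminf_{n\to\infty}\int\mathcal E_{\ell_n,\tau_n}\dd .
 \label{eq:global-flux}
\end{equation}
\end{corollary}

\begin{proof}
Take $R_n:=\ell_n^{10/9}$ in Proposition~\ref{prop:flux}. The last two
terms of \eqref{eq:flux} are at most
$C\tau_n\ell_n^{5/3}\|v\|_{L^6}$ and $C\tau_n\ell_n^{11/9}$, so they tend
to zero. Now use \eqref{eq:source-limit}.
\end{proof}

\section{Choice of scales and proof of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of \eqref{eq:amplitude} in Theorem~\ref{thm:lower}]
We may assume that the lower limit in \eqref{eq:amplitude} is finite.
Let $\eta$ be any larger number. Along a sequence $\lambda\downarrow0$ we
then have
\[
 K(\lambda)\le\lambda^2N,\qquad N:=\eta\lambda^{-15/8}.
\]

\step{Step 1. Splitting the velocity.}
Let $\omega_1:=\omega\mathbf1_{\{|\omega|\le\lambda\}}$,
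$\omega_2:=\omega-\omega_1$, and $v_i:=\mathcal B\omega_i$. Then
$v=v_1+v_2$. By \eqref{eq:K} and \eqref{eq:potential},
\begin{equation}
 \begin{aligned}
 \|\omega_1\|_{L^2}+\|\nabla v_1\|_{L^2}+\|v_1\|_{L^6}
   &\le C\lambda N^{1/2},\\
 \|\omega_2\|_{L^{12/7}}+\|\nabla v_2\|_{L^{12/7}}+\|v_2\|_{L^4}
   &\le C\lambda N^{7/12}.
 \end{aligned}
 \label{eq:split}
\end{equation}
It follows from \eqref{eq:theta} that
\begin{equation}
 \int\Theta_{12/7}\bigl(|\nabla v|/\lambda\bigr)\dd\le CN .
 \label{eq:v-modular}
\end{equation}

\step{Step 2. Splitting the Bernoulli gradient.}
Put $\gamma:=\lambda^2N^{1/3}$. H\"older's inequality and
\eqref{eq:split} give
\begin{align*}
 \|v_1\times\omega_1\|_{L^{3/2}}&\le C\lambda^2N=C\gamma N^{2/3},\\
 \|v_1\times\omega_2+v_2\times\omega_1\|_{L^{4/3}}
   &\le C\lambda^2N^{13/12}=C\gamma N^{3/4},\\
 \|v_2\times\omega_2\|_{L^{6/5}}&\le C\lambda^2N^{7/6}=C\gamma N^{5/6}.
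\end{align*}
By \eqref{eq:h-representation} and \eqref{eq:potential}, $\nabla h$ is
therefore a sum of three fields $g_m$, indexed by
$m\in\{3/2,4/3,6/5\}$, with $\int|g_m/\gamma|^m\le CN$. Each $m$ lies in
$[6/5,2]$, so \eqref{eq:theta} gives
\begin{equation}
 \int\Theta_{6/5}\bigl(|\nabla h|/\gamma\bigr)\dd\le CN .
 \label{eq:h-modular}
\end{equation}

\step{Step 3. The length and the level.}
Choose
\[
 \ell:=\lambda^{-1/2},\qquad
 \tau:=\gamma\ell=\eta^{1/3}\lambda^{7/8}=\eta^{1/3}\ell^{-7/4}.
\]
Then $\ell\to\infty$ and $\tau\ell^{5/3}=\eta^{1/3}\ell^{-1/12}\to0$, so
Corollary~\ref{cor:flux} applies. By \eqref{eq:v-modular} and
\eqref{eq:h-modular},
\[
 \int\mathcal E_{\ell,\tau}\dd\le C\tau\lambda N
 =C\eta^{4/3}\lambda^{7/8+1-15/8}=C\eta^{4/3}.
\]
Hence $D\le C\eta^{4/3}$. Letting $\eta$ decrease to the lower limit
proves \eqref{eq:amplitude}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail} in Theorem~\ref{thm:lower}]
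Again assume that the lower limit is finite, and let $\eta$ exceed it.
Along a sequence $\rho\to\infty$ we have
$\delta(\rho)\le\delta:=\eta\rho^{-1/5}$. Apply
Proposition~\ref{prop:flux} with
\[
 R:=4\rho,\qquad \ell:=\eta^{-1/4}\rho^{4/5},\qquad
 \tau:=\eta^{3/4}\rho^{-7/5}.
\]
By \eqref{eq:theta},
\[
 \mathcal E_{\ell,\tau}
 \le\tau\ell^2|\nabla v|^2+(\tau\ell)^{-1/2}|\nabla h|^{3/2}.
\]
On $B_{3\rho}$ we have
$w\le\int_{|z|>\rho/\ell}\psi\le Ce^{-\rho/(6\ell)}$, which decays faster
than any power of $\rho$. Since $\nabla v\in L^2$,
$\nabla h\in L^{3/2}$, and $v\in L^6$, this ball contributes $o(1)$ to
the right side of \eqref{eq:flux}. Outside $B_{3\rho}$ we use $w\le1$ and
Lemma~\ref{lem:exterior}. In view of \eqref{eq:source-limit},
\[
 D\le C\Bigl(\tau\ell^2\delta+(\tau\ell)^{-1/2}\delta^{3/2}
   +\tau\rho^{3/2}\delta^{1/2}+\frac{\tau\rho^2}\ell\Bigr)+o(1).
\]
Each of the first three terms in the bracket equals $\eta^{5/4}$, and
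the fourth equals $\eta\rho^{-1/5}$. Thus $D\le C\eta^{5/4}$, and
\eqref{eq:tail} follows.
\end{proof}

For the remaining proofs we use the layer-cake identity
\begin{equation}
 \int\Theta_a\bigl(|f|/\gamma\bigr)\dd
 =\int_0^\infty\Theta_a'(u)\,|\{|f|>\gamma u\}|\,du ,
 \label{eq:layer-cake}
\end{equation}
and the fact that $\Theta_a'(u)u^{-m}$ is integrable on $(0,\infty)$
whenever $a<m<2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under each of the hypotheses, Lemmas~\ref{lem:entry}
and~\ref{lem:bernoulli} show that $\omega$ is bounded and $D<\infty$. Set
\[
 g(t):=t^{15/8}|\{|\omega|>t\}|.
\]
In case (i), $g$ vanishes for large $t$ and is $O(t^{15/8-s})$. So (i)
implies (ii), and in all cases $g$ is bounded. Since
$K(\lambda)=\lambda^2\int\Theta_{12/7}(|\omega|/\lambda)$, identity
\eqref{eq:layer-cake} reads
\begin{equation}
 \lambda^{-1/8}K(\lambda)
 =\int_0^\infty\Theta_{12/7}'(u)\,u^{-15/8}g(\lambda u)\,du .
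 \label{eq:K-g}
\end{equation}
The weight is integrable because $12/7<15/8<2$. The reverse Fatou lemma
gives
\[
 \limsup_{\lambda\downarrow0}\lambda^{-1/8}K(\lambda)
 \le C\limsup_{t\downarrow0}g(t),
\]
and \eqref{eq:main-quantitative} follows from \eqref{eq:amplitude}.

Now assume (ii), and take $t_n\downarrow0$ with $g(t_n)\to0$. Choose
$L_n\to\infty$ so slowly that $\lambda_n:=L_nt_n\to0$ and
$L_n^{15/8}g(t_n)\to0$. Fix $u>0$. As soon as $uL_n\ge1$, monotonicity
of the distribution function gives
\[
 g(\lambda_nu)\le(uL_n)^{15/8}g(t_n)\longrightarrow0 .
\]
By dominated convergence in \eqref{eq:K-g},
$\lambda_n^{-1/8}K(\lambda_n)\to0$. Hence $D=0$ by \eqref{eq:amplitude}.
Then \eqref{eq:far-field} gives $v=0$, and \eqref{eq:NS} shows that $p$
is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernoulli}]
We have $\omega\in L^2$, by Lemma~\ref{lem:entry} if $s<2$. Thus
Lemma~\ref{lem:bernoulli} applies, and $\nabla v\in L^s$ by
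\eqref{eq:potential}. If $v\times\omega\in L^{r,\infty}$, then
$\nabla h\in L^{r,\infty}$ by \eqref{eq:h-representation}. It is
therefore enough to treat the hypothesis on $\nabla h$.

Fix $T>0$ and let $\tau:=T\ell^{2-2s}$ with $\ell\to\infty$. Since
$2s-2\ge7/4>5/3$, Corollary~\ref{cor:flux} applies. The first term of
$\mathcal E_{\ell,\tau}$ satisfies
\[
 T\ell^{-2s}\Theta_{12/7}\bigl(\ell^2|\nabla v|\bigr)
 \le T\min\bigl\{|\nabla v|^s,\ \ell^{24/7-2s}|\nabla v|^{12/7}\bigr\}.
\]
Its integral tends to zero by dominated convergence. For the second
term, note that $6/5<r<2$ and $(2s-1)r=2s$. Identity
\eqref{eq:layer-cake} with $\gamma=\tau/\ell=T\ell^{1-2s}$ bounds its
integral by
\[
 C_rT\ell^{-2s}\gamma^{-r}\|\nabla h\|_{L^{r,\infty}}^r
 =C_rT^{1-r}\|\nabla h\|_{L^{r,\infty}}^r .
\]
Hence $D\le C_rT^{1-r}\|\nabla h\|_{L^{r,\infty}}^r$ for every $T>0$.
Letting $T\to\infty$ gives $D=0$, and so $v=0$.
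\end{proof}

\begin{remark}[The distance to the endpoint $s=2$]
\label{rem:gap}
Suppose that $\omega\in L^{s,\infty}$ with $12/7<s<2$. Then
$\nabla h\in L^{r,\infty}$ with $r=3s/(6-s)$. The two terms of
$\int\mathcal E_{\ell,\tau}$ are bounded by multiples of
\[
 U_1:=\tau\ell^{2s-2}\qquad\hbox{and}\qquad U_2:=\tau^{1-r}\ell^{r-2},
\]
and these satisfy
\[
 U_1^{r-1}U_2=\ell^{\,s(8s-15)/(6-s)} .
\]
For $s\ge15/8$, no choice of $\tau$ makes both tend to zero as
$\ell\to\infty$. This is why the argument stops at $15/8$, and why it
gives only \eqref{eq:main-quantitative} in the full weak space.

Sections~\ref{sec:average} and~\ref{sec:flux} use only the scalar
equation \eqref{eq:h-equation}, the sign of $h$, and incompressibility.
The momentum equation enters afterwards, through the size of $\nabla h$.
The heuristic computation in the introduction suggests that these facts
are compatible with $D>0$ for every $s>15/8$. We therefore expect that a
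larger range needs further information on the flow, although we have not
proved such an obstruction. By Theorem~\ref{thm:bernoulli}, the
Liouville conjecture is equivalent to the assertion that the bound
$\nabla h\in L^{3/2}$, which finite energy provides, always improves to
$\nabla h\in L^{4/3,\infty}$.
\end{remark}

\end{document}
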